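\documentclass[prl,onecolumn,english,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Inverse-square relaxation of a trapped Fermi gas after a superlattice quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the damping law of a period-two density wave of non-interacting
lattice fermions in a weak trap, with rigorous error bounds. In a harmonic
trap the odd-even contrast crosses over from the $t^{-1/2}$ decay of the
homogeneous lattice to a $t^{-2}$ decay. We obtain the amplitude, the phase
and the full crossover function. For a trap $x^n$ the exponent is
$(n+2)/(2n-2)$. We also show that, for a bell-shaped cloud released from
isolated wells, the stationary state has a population inversion and is not
even locally thermal.
\end{abstract}

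\maketitle

How quickly an isolated quantum system forgets its initial order is a basic
question of non-equilibrium physics. Optical superlattices pose it in a simple
form: atoms are placed in every second well, and the population difference
between odd and even wells is followed in time \cite{Trotzky,Pertot}. For free
particles in a homogeneous lattice with tunneling amplitude $J$, this contrast
is the Bessel function $J_0(4Jt)$ and decays as $t^{-1/2}$
\cite{Flesch,Barmettler}. (We set $\hbar=1$.) General theories of such power
laws exist for translation-invariant quadratic Hamiltonians
\cite{Gluza,Murthy}. Exact solutions are also known for a uniform tilt
\cite{Hartmann,Scherg} and for a potential step \cite{Alba}.

Experiments, however, take place in a trap. Pertot \emph{et al.}\
\cite{Pertot} fitted the decay in a non-interacting Fermi gas by $t^{-\alpha}$
and found $\alpha\approx2$. Their simulations, extended by Sheikhan and
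Kollath \cite{Sheikhan}, gave an exponent that starts at $1/2$ and then grows.
They attributed the growth to position-dependent Bloch oscillations but did
not determine its limit. The spectrum and the pendulum-like orbits of the
parabolic lattice are well understood \cite{Hooley,Pezze,Rey}, as is the
relaxation after a trap displacement \cite{Schulz}. To our knowledge, the
damping law of the trapped density wave has not been derived.

Here we derive this law in the single-band model and prove that the limiting
exponent is exactly $2$. We first treat the contrast and then the global
stationary state. The proofs are in the supplementary material.

The one-particle Hamiltonian along the lattice is
\begin{equation}
h=-J\sum_j\big(\ket{j}\bra{j+1}+\ket{j+1}\bra{j}\big)
+\Omega\sum_j(j-j_0)^2\ket{j}\bra{j},
\label{h}
\end{equation}
with arbitrary real $j_0$. Any transverse motion is assumed to separate. We
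define
\begin{equation}
\eps=\sqrt{\Omega/J}\le1,\quad x_j=\eps(j-j_0),\quad \omega=2J\eps,\quad
s=\omega t,\quad \lambda=4Jt,\quad
\kappa=\frac{\lambda s^2}{24}=\frac{J\omega^2t^3}{6}.
\label{defs}
\end{equation}
Thus $\omega$ is the trap frequency at the bottom of the band, and
$\omega|x_j|$ is the local Bloch frequency. Let $\rho$ be the initial one-body
density matrix, traced over spin and transverse motion and normalized to
$\Tr\rho=1$. With $\sigma_j=(-1)^{j+1}$, the trap-averaged contrast is
$C(t)=\Tr(e^{iht}\sigma e^{-iht}\rho)$.

We call $\rho$ \emph{admissible} if it varies slowly apart from its period-two
pattern, in the sense that
\begin{equation}
\sum_l\rho_{j+l,j}\,e^{ilk}=\eps\,[\nu(x_j,k)+\sigma_jf(x_j,k)].
\label{adm}
\end{equation}
The functions $\nu$ and $f$ may depend on $\eps$ but must be \emph{regular}:
they and all their derivatives decay faster than any power of $|x|$, uniformly
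in $\eps$. Atoms in isolated wells with a smooth, rapidly decaying envelope
are admissible, with $\nu$ and $f$ independent of $k$. So are thermal Fermi
gases in a superlattice with finite odd-even offset, including their
transverse levels. They remain admissible if the offset is ramped down over a
fixed number of tunneling times. The initial state enters the result through
\[
f_0(x)=\tfrac12\big[f(x,0)+\overline{f(x,\pi)}\big].
\]
If only the odd sites are occupied, $f_0$ is the normalized cloud profile.

\medskip\noindent\textbf{Theorem 1.}
\emph{Fix $s_0<\pi/2$ and $0<Q<2\pi$. For admissible states and all times with
$\lambda\ge1$ and $s\le s_0$,}
\begin{equation}
\left|C(t)-R(s)\sqrt{\frac{2}{\pi\lambda}}\,
\mathrm{Re}\Big[e^{i(\lambda-\pi/4)}\int f_0(x)e^{-i\kappa x^2}dx\Big]\right|
\le\frac{K}{\lambda(1+\kappa)}+W(t),
\label{main}
\end{equation}
\emph{where $K$ is independent of $\eps$, $t$ and $j_0$, and}
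\begin{equation}
R(s)=\frac{s^2}{\sqrt{6(1-\cos s\cosh s)}},\qquad
W(t)=\sum_{j:\ s|x_j|>Q}\big\|\rho\ket{j}\big\|.
\label{RW}
\end{equation}

The first error term is of the order of the square of the envelope of the
signal. The second measures the part of the cloud whose Bloch phase exceeds
$Q$. For a cloud of finite extent it vanishes until the edge has completed a
fraction $Q/2\pi$ of a Bloch period. For every admissible state $W=O(s^M)$ for
all $M$, so it can be absorbed in the first term when $s\le\eps^c$ with any
fixed $c>0$. The factor $R=1+s^4/840+\dots$ lies between $1$ and $1.008$.

For $\kappa\ll1$, Eq.~(\ref{main}) reproduces the Bessel asymptotics. For
$\kappa\ge1$, evaluating the Fresnel integral gives
\begin{equation}
C(t)=\frac{\sqrt3\,R(\omega t)}{J\omega\,t^2}
\Big\{\mathrm{Im}\big[f_0(0)e^{4iJt}\big]+O(1/\kappa)\Big\}+O(W).
\label{law}
\end{equation}
Hence $\alpha=2$ whenever $f_0(0)$ stays away from zero. The temperature, the
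initial offset, the ramp and the cloud shape enter the leading term only
through this one number. The law holds between the scales
$Jt\sim(J/\Omega)^{1/3}$ and $Jt\sim(J/\Omega)^{1/2}$, whose ratio diverges as
the trap is weakened.

The crossover is elementary for a Gaussian cloud on the odd sites with an rms
width of $\ell$ sites. The main term of Eq.~(\ref{main}) is then
\begin{equation}
\frac{R}{\sqrt{2\pi Jt}}\,
\frac{\cos\big[4Jt-\frac\pi4-\frac12\arctan\big((t/t_*)^3\big)\big]}
{[1+(t/t_*)^6]^{1/4}},\qquad
t_*=\Big(\frac{3}{4J\Omega^2\ell^2}\Big)^{1/3}.
\label{gauss}
\end{equation}
Apart from the nearly constant $R$, its running exponent is
$\alpha(t)=\frac12+\frac32[1+(t_*/t)^6]^{-1}$. The change of exponent comes
with an additional phase lag of $\pi/4$.

The exponent has a simple interpretation in the local Bloch picture of
Ref.~\cite{Pertot}. A uniform tilt $F$ gives the contrast
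$J_0[(8J/F)\sin(Ft/2)]$ \cite{Hartmann,Scherg}, whose argument is
$4Jt-JF^2t^3/6+\dots$. With $F=\omega x$, only a region of width
$\propto t^{-3/2}$ stays in phase, and its signal decays as $t^{-1/2}$. This
picture is not a controlled approximation. An atom spreads over $\sim Jt$
sites, so the neglected curvature of the trap contributes a phase
$\Omega(Jt)^2t\sim\kappa$, which is large throughout the $t^{-2}$ regime. Our
proof instead writes $C$ as a Loschmidt echo amplitude \cite{Gorin} between
the tunneling amplitudes $J$ and $-J$ and keeps the curvature in both
evolutions.

The same method covers other bands and other traps. Consider
$h=2J[e(k)+x^n/n]$ with even $n\ge2$, where $0<\eps\le1$ now sets the trap
scale and the other definitions in Eq.~(\ref{defs}) are unchanged. Let the
dispersion $e$ be smooth, even and $2\pi$-periodic, with $e'>0$ on $(0,\pi)$,
$e(\pi)-e(0)=2$ and $\gamma=[e''(0)-e''(\pi)]/2>0$.

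\medskip\noindent\textbf{Theorem 2.}
\emph{Put $m=2n-2$. There are $s_0,Q>0$ such that, for admissible states,
$\lambda\ge1$ and $s\le s_0$,}
\begin{equation}
C(t)=R\sqrt{\frac{2}{\pi\gamma\lambda}}\,
\mathrm{Re}\Big[e^{i(\lambda-\pi/4)}\int f_0(x)e^{-i\gamma\kappa x^m}dx\Big]
+O\big(\lambda^{-\frac12-\frac1m}(1+\kappa)^{-\frac2m}\big)+O(W),
\label{general}
\end{equation}
\emph{uniformly in $\eps$, $t$ and $j_0$. The sum in $W$ now runs over
$s|x_j|^{n-1}>Q$. Here $R=1+O(s^2)$ for $n=2$, and $R=1$ for $n>2$.}
\medskip

For large $\kappa$ the integral is proportional to $f_0(0)\kappa^{-1/m}$, so
\begin{equation}
\alpha=\frac12+\frac3m=\frac{n+2}{2n-2}.
\end{equation}
The value $2$ therefore survives longer-range tunneling and is specific to
harmonic confinement. A quartic trap gives $\alpha=1$, and $\alpha\to1/2$ as
the trap approaches a box.

For the parameters of Refs.~\cite{Pertot,Sheikhan},
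$J\approx1450\,\mathrm{s}^{-1}$ and $\Omega\approx1.27\,\mathrm{s}^{-1}$, so
$\eps\approx0.03$. The reported cloud edge at $140$ sites suggests
$\ell\approx50$ and $t_*\approx5$\,ms. Equation~(\ref{gauss}) gives
$\alpha\approx1.9$ at $1.5\,t_*$, while the quarter trap period and the Bloch
period at the edge are both about $18$\,ms. The theorem thus supplies the
limit of the growing exponent, and this limit equals the measured value. We do
not claim that it fully explains the measurement. A fit dominated by the first
few oscillations would give a smaller exponent in our model, so faster damping
well before $t_*$ requires another mechanism.

We now turn to long times, again for the Hamiltonian (\ref{h}). When $s$ is of
order one, Eq.~(\ref{law}) has brought the contrast down to order $\eps$. The
next statement shows that its long-time rms value cannot be of smaller order.

\medskip\noindent\textbf{Proposition 3.}
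\emph{For admissible states with $|C(0)|$ bounded away from zero, there is a
$c>0$ independent of $\eps$ such that
$\lim_{T\to\infty}T^{-1}\int_0^TC(t)^2dt\ge c\,\eps^2$.}
\medskip

The global stationary state follows from averaging over classical orbits, a
method known for trapped fermions in the continuum \cite{Kulkarni,Dean}. Let
$\hat a$ be the Weyl quantization of a smooth, compactly supported function
$a(x,k)$ on the phase-space cylinder.

\medskip\noindent\textbf{Proposition 4.}
\emph{Let $\rho$ be admissible and site-diagonal, with an $\eps$-independent
even envelope $\nu(x)$ whose maximum is attained only at $x=0$. Then}
\begin{equation}
\lim_{s\to\infty}\lim_{\eps\to0}\Tr[\rho(t)\hat a]
=\int\frac{dx\,dk}{2\pi}\,a(x,k)\,g\big(\tfrac12x^2-\cos k\big),\qquad
g(E)=\frac{\int\nu(X)X^{-1}dk}{\int X^{-1}dk},
\label{gge}
\end{equation}
\emph{where $X=\sqrt{2(E+\cos k)}$ and the integrals run over $E+\cos k>0$.
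Moreover, $g(E)\to\nu(0)$ as $E\to\pm1$, and $g(E)<\nu(0)$ for all other
$E>-1$.}
\medskip

The top of the band is thus as highly occupied as the bottom, and more highly
than any energy in between. At each position with $0<|x|<2$, the local
quasimomentum distribution peaks inside the zone, at $\cos k=x^2/2-1$. A
Fermi--Dirac distribution is monotonic in the band energy at any temperature,
also after summation over transverse levels. The local resemblance to
equilibrium found in Ref.~\cite{Pertot} for the odd-even balance therefore
does not extend to local coherences in these states.

In conclusion, a weak harmonic trap changes the damping exponent of a density
wave from $1/2$ to exactly $2$. The crossover function and its phase lag can
be tested without fit parameters once the cloud profile is known. By the
Jordan--Wigner mapping, the results for the contrast in model (\ref{h}) also
hold for one-dimensional hard-core bosons released from isolated wells. We
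have not treated finite interactions, interband coupling or sharp
zero-temperature Fermi edges, and we have not proved an upper bound matching
Proposition~3.

\section{Supplementary material}

Theorems 1 and 2 are proved together. Theorem 1 is the case $n=m=2$,
$e(k)=-\cos k$, $\gamma=1$, for which we must also establish the explicit
ranges of $s_0$ and $Q$. Throughout, $\lambda\ge1$ and $s\le s_0$, so that
$1+\kappa=O(\lambda)$ and $\eps=O(1/\lambda)$. All estimates are uniform in
$\eps$, $t$ and $j_0$.

\subsection{Echo representation of the contrast}

Represent $\ket j$ by $e^{ijk}$ in $L^2(dk/2\pi)$. Conjugation by $\sigma$
leaves the trap unchanged and replaces $e_+(k)=e(k)$ by $e_-(k)=e(k+\pi)$.
Introduce
\[
\eta=\eps/s=2/\lambda,\qquad r=s^{1/(n-1)},\qquad z=rx,\qquad \mu=r^n=rs,
\]
and the polynomial $P(y)=[(x+sy)^n-x^n]/n$. It satisfies $P(0)=0$ and
$P'(y)=(z+\mu y)^{n-1}$, so it depends smoothly on $(z,\mu)$, including at
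$\mu=0$.

Evaluate the trace in the site basis, use Eq.~(\ref{adm}), and factor out
$e^{ijk}$. The on-site phase cancels between the two propagators, and we
obtain the exact identity
\begin{equation}
C=\eps\sum_j\big\langle U_-1,\;U_+[f(x_j,\cdot)+\sigma_j\nu(x_j,\cdot)]\big\rangle,
\qquad U_\pm=\exp\Big\{-\frac i\eta\big[P(-i\eta\partial_k)+e_\pm(k)\big]\Big\},
\label{echo}
\end{equation}
with $z=rx_j$ in the $j$th term. We insert a smooth cutoff
$0\le\chi(z)\le1$ that equals one for $|z|^{n-1}\le Q$. By unitarity this
changes $C$ by at most $W$. For Theorem 1, $\chi$ has compact support in
$|z|<2\pi$. For Theorem 2 its support will be a small interval. The parameters
$(z,\mu)$ now range over a compact set, and the effective Planck constant is
$\eta$.

\subsection{Reduction to an oscillatory integral}

The characteristics of $U_\pm$ solve
\begin{equation}
\dot k_\pm=P'(y_\pm),\qquad \dot y_\pm=-e_\pm'(k_\pm),\qquad y_\pm(0)=0,
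\qquad 0\le\tau\le1 .
\label{char}
\end{equation}
Let $D_\pm(\tau)=\partial k_\pm(\tau)/\partial k_\pm(0)$. In Theorem 1,
$\ddot D_\pm=\mp s^2\cos(k_\pm)D_\pm$ with $D_\pm(0)=1$ and $\dot D_\pm(0)=0$.
Sturm comparison gives $D_\pm\ge\cos s\tau\ge\cos s_0>0$. In Theorem 2,
$D_\pm=1+O(\mu)>0$ for small $s_0$. So $k_\pm(0)\mapsto k_\pm(\tau)$ is a
diffeomorphism of the circle, and the Hamilton--Jacobi problem
\[
\partial_\tau S_\pm+P(\partial_kS_\pm)+e_\pm=0,\qquad S_\pm|_{\tau=0}=0,
\]
has a smooth periodic solution. Differentiating this equation and integrating
along the characteristic that ends at $k$ gives, at $\tau=1$,
\begin{equation}
\partial_kS_\pm=y_\pm(1),\qquad
\partial_zS_\pm=-\int_0^1(\partial_zP)(y_\pm)\,d\tau .
\label{dS}
\end{equation}
The second formula also holds for any other parameter of $P$.

For a smooth amplitude $a$,
\[
\big[i\eta\partial_\tau-P(-i\eta\partial_k)-e_\pm\big]\,e^{iS_\pm/\eta}a
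=e^{iS_\pm/\eta}\big[i\eta\,\mathcal Ta+\eta^2\mathcal Ra+O(\eta^3)\big].
\]
Here
$\mathcal T=\partial_\tau+P'(\partial_kS_\pm)\partial_k
+\frac12\big(\partial_k[P'(\partial_kS_\pm)]\big)$,
and $\mathcal R$ is a differential operator with smooth coefficients. Take
$a=a_0+\eta a_1$ with $\mathcal Ta_0=0$, $\mathcal Ta_1=i\mathcal Ra_0$ and
$a_1|_{\tau=0}=0$. Then $a_0$ is the initial amplitude at $k_\pm(0)$
multiplied by $D_\pm^{-1/2}$. The residual is $O(\eta^3)$, so Duhamel's
formula bounds the $L^2$ error by $O(\eta^2)$. For the initial amplitudes $f$
and $\nu$, all these bounds decay rapidly in $x$.

Up to a total error $O(\lambda^{-2})$, each $f$ term of Eq.~(\ref{echo}) can
therefore be replaced by
\begin{equation}
\chi(z)\int\frac{dk}{2\pi}A(k,z,x)e^{i\lambda\varphi(k,z)},\qquad
\varphi=\tfrac12(S_+-S_-)\big|_{\tau=1},\qquad
A=\frac{f(x,k_+(0))}{\sqrt{D_+D_-}}+\frac{A_1}{\lambda}.
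\label{osc}
\end{equation}
From here on $D_\pm$ is evaluated at $\tau=1$. Both $A$ and $A_1$ are regular,
with $z$ and $x$ treated as independent variables. The $\nu$ terms have the
same form. A shift of $k$ by $\pi$ exchanges the two evolutions, so
$\varphi(k+\pi,z)=-\varphi(k,z)$.

Next we apply Poisson summation in $j$. It produces integrals over $x$ with
phases $\eps^{-1}[2s\varphi(k,rx)+\pi px]$, where $p$ is even for the $f$
terms and odd for the $\nu$ terms. The $x$ derivative of the bracket is
$2\mu\,\partial_z\varphi+\pi p$, and its higher derivatives are bounded. In
Theorem 1 we have $\partial_zP=y$ and $|y_\pm|\le\tau$, so Eq.~(\ref{dS}) gives
$|2\mu\,\partial_z\varphi|\le s^2<\pi^2/4<\pi$. In Theorem 2 this quantity is
less than one for small $s_0$. Two integrations by parts bound each term with
$p\ne0$ by $O(\eps^2/p^2)$. In particular, $\nu$ drops out. Apart from the
cutoff error,
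\begin{equation}
C=\int dx\int\frac{dk}{2\pi}\,\chi(rx)A(k,rx,x)\,e^{i\lambda\varphi(k,rx)}
+O(\lambda^{-2}).
\label{double}
\end{equation}

\subsection{Stationary points in the harmonic trap}

\noindent\textbf{Lemma.}
\emph{In the setting of Theorem 1, let $0\le s<\pi/2$ and $|z|<2\pi$. Then
$\nabla\varphi$ vanishes only at $z=0$, $k\in\pi\mathbb Z$.}
\medskip

\noindent\emph{Proof.}
For $s=0$ we have $\varphi=\frac{\sin(z/2)}{z/2}\cos(k-z/2)$. On $|z|<2\pi$
the first factor is positive and is stationary only at $z=0$, which gives the
claim.

For $s>0$, Eq.~(\ref{char}) reads $\dot k_\pm=z+s^2y_\pm$, so that
$\ddot k_\pm=\mp s^2\sin k_\pm$ and $\dot k_\pm(0)=z$. Lift both paths to the
real line with $k_+(1)=k_-(1)=k$. By Eq.~(\ref{dS}), stationarity means
$y_+(1)=y_-(1)$ and $\int y_+=\int y_-$. The two pendula therefore have equal
positions and equal velocities at $\tau=0$ and at $\tau=1$. Conservation of
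the two energies $\frac12\dot k_\pm^2\mp s^2\cos k_\pm$ yields
\[
|\dot k_\pm(1)|=|z|,\qquad \cos k=\cos k_0,
\]
where $k_0$ is the common starting point.

Suppose first that neither velocity vanishes. Both paths are then monotonic,
and
\begin{equation}
1=\int_I\big[z^2\pm2s^2(\cos q-\cos k_0)\big]^{-1/2}dq
\label{times}
\end{equation}
for both signs, where $I$ is the interval between $k_0$ and $k$. If
$|I|<2\pi$, then $\cos q-\cos k_0$ has no zero inside $I$, so the two
integrals differ. If $|I|\ge2\pi$, averaging the two integrals and using
convexity gives $1\ge2\pi/|z|$. Both cases are impossible.

Hence one velocity vanishes somewhere. Since $|\ddot k_\pm|\le s^2$ and
$|\dot k_\pm|=|z|$ at both ends, we get $|z|\le s^2/2$ and then
$|\dot k_\pm|\le s^2<\pi$. The functions $u=(k_++k_-)/2$ and $v=(k_+-k_-)/2$
obey
\[
\ddot u=-s^2\cos u\sin v,\qquad \ddot v=-s^2\sin u\cos v,
\]
and $v=\dot v=0$ at both ends. In the supremum norm,
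$\|v\|\le\|\ddot v\|/8\le s^2/8$, so $\cos v>0$. The function $\ddot v$ is
orthogonal to $1$ and to $\tau$, so it has at least two zeros. At these zeros
$\sin u=0$. Since $u$ varies by less than $\pi$, it equals the same multiple
of $\pi$ at both. Subtract this multiple to obtain $\tilde u$, which has two
zeros. Then
\[
\|\tilde u\|\le\tfrac12\|\ddot u\|\le\tfrac12s^2\|v\|
\le\tfrac1{16}s^4\|\tilde u\| .
\]
As $s<2$, this forces $\tilde u=v=0$, which proves the claim.
\hfill$\square$
\medskip

Let $\chi_1(z)$ be a smooth cutoff equal to one for $|z|\le\delta$ and
supported in $|z|\le2\delta$, with small fixed $\delta$. By the lemma and
compactness, $|\nabla\varphi|$ is bounded below on the support of
$\chi-\chi_1$, uniformly for $0\le s\le s_0$. In the variables $(k,z)$, that
part of Eq.~(\ref{double}) has the amplitude
$s^{-1}(\chi-\chi_1)A(k,z,z/s)$. Its derivatives are bounded uniformly in
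$s$, because $|z/s|\ge\delta/s$ and $A$ decays rapidly in $x$. Two
integrations by parts show that it contributes $O(\lambda^{-2})$. We may thus
replace $\chi$ by $\chi_1$. For Theorem 2 we take $\chi=\chi_1$ and
$Q=\delta^{n-1}$ from the start.

\subsection{Contribution of the trap center}

At $z=0$ the characteristics starting at $0$ and $\pi$ are at rest. Since
characteristics do not cross, those ending in $(0,\pi)$ stay in that interval.
For them $y_+(1)<0<y_-(1)$, so $\partial_k\varphi(k,0)<0$ on $(0,\pi)$. By the
shift symmetry, the only critical points of $\varphi(\cdot,0)$ are $0$ and
$\pi$, and it suffices to study $k=0$.

In Theorem 1, linearize Eq.~(\ref{char}) about $k=z=0$, with $k_\pm(1)=k$:
\begin{align*}
k_+(0)&=k\sec s-(z/s)\tan s, & \dot k_+(1)&=-sk\tan s+z\sec s,\\
k_-(0)&=k\,\mathrm{sech}\,s-(z/s)\tanh s, &
\dot k_-(1)&=sk\tanh s+z\,\mathrm{sech}\,s .
\end{align*}
Equation~(\ref{dS}) gives $2s^2\partial_k\varphi=\dot k_+(1)-\dot k_-(1)$ and
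$2s^2\partial_z\varphi=k_+(0)-k_-(0)$. At the origin we therefore have
$\varphi=1$, $D_+D_-=\cos s\cosh s$ and
\[
\varphi_{kk}=-\frac{\tan s+\tanh s}{2s},\qquad
\varphi_{kz}=\frac{\sec s-\mathrm{sech}\,s}{2s^2},\qquad
\varphi_{zz}=-\frac{\tan s-\tanh s}{2s^3}.
\]
Consequently
\begin{equation}
D_+D_-\det\varphi''=\frac{1-\cos s\cosh s}{2s^4}.
\label{det}
\end{equation}
This is positive for $0\le s\le s_0$ and equals $1/12$ at $s=0$.

For Theorem 2, write $P'(y)=\sum_ic_iy^i$ and regard the $c_i$ as independent
small parameters. If only $c_0$ is nonzero, then
\[
\varphi=\int_0^1d(k-c_0\tau)\,d\tau,\qquad
d(k)=\tfrac12[e(k+\pi)-e(k)]=1-\tfrac12\gamma k^2+O(k^4).
\]
This function has a nondegenerate maximum at $k=c_0/2$, with value
$1-\gamma c_0^2/24+O(c_0^4)$. The maximum persists for all small $c_i$. When
$c_0=0$ it corresponds to the resting characteristics. The critical value is
then $1$, and its $c_0$ derivative vanishes by Eq.~(\ref{dS}). By Taylor's
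theorem the critical value is $1-\gamma c_0^2w/24$, with $w$ smooth and close
to one. At $c_0=0$, the quantities $w$, $\varphi_{kk}$ and $D_\pm$ are
determined by the linearization of Eq.~(\ref{char}), so they depend only on
$c_1$. In our problem $c_0=z^{n-1}$. At $z=0$ we have $c_1=s^2$ for $n=2$, and
$c_1=0$ for $n>2$.

In both theorems, then, for small $\delta$ and $|z|\le2\delta$, the phase has
exactly two critical points in $k$. They are nondegenerate and lie at $k_*(z)$
and $k_*(z)+\pi$, with $k_*(0)=0$ and
\begin{equation}
\varphi(k_*(z),z)=1-\frac{\gamma}{24}z^mw(z).
\label{normal}
\end{equation}
The function $w$ is positive and smooth in $(z,\mu)$. At $k=z=0$ define
\[
b_0=\big(D_+D_-|\varphi_{kk}|/\gamma\big)^{-1/2},\qquad R=b_0\,w(0)^{-1/m}.
\]
Both $b_0$ and $w(0)$ are $1+O(\mu)$, and both equal one for $n>2$. In
Theorem 1, $w(0)=12\det\varphi''/|\varphi_{kk}|$, so Eq.~(\ref{det}) gives the
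$R(s)$ of Eq.~(\ref{RW}).

We now apply stationary phase in $k$, uniformly in the parameters, and keep
two terms \cite{Hormander}. Since $\lambda r^m/24=\kappa$, the point $k_*$
contributes
\begin{equation}
\frac{e^{i(\lambda-\pi/4)}}{\sqrt{2\pi\gamma\lambda}}
\int dx\;b(rx,x)\,e^{-i\gamma\kappa x^mw(rx)}+O(\lambda^{-2})
\label{single}
\end{equation}
to Eq.~(\ref{double}). The amplitude $b(z,x)$ is regular and supported in
$|z|\le2\delta$. The difference $b(0,x)-b_0f(x,0)$ is $\lambda^{-1}$ times a
regular function.

Substitute $\xi=x\,w(rx)^{1/m}$, which is invertible on the support for small
$\delta$. The integral becomes $\int B(\xi)e^{-i\gamma\kappa\xi^m}d\xi$ with
$B=b\,dx/d\xi$. Put $Y=B-Rf(\cdot,0)$. The definition of $R$ gives
$Y(0)=O(1/\lambda)$.

Every Schwartz seminorm of $Y$ is $O(r+1/\lambda)$. To see this, note that
$|x|$ and $|\xi|$ are comparable on the support. Both $x/\xi$ and $dx/d\xi$
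equal $1+O(\mu+r|\xi|)$, and the higher derivatives of $x(\xi)$ are $O(r)$.
The difference $b(rx,x)-b(0,x)$ carries a factor $rx$, and $\mu=O(r)$. Powers
of $|\xi|$ are absorbed by the rapid decay. Outside the range of the
substitution $|\xi|\ge\mathrm{const}/r$, and the decay of $f$ supplies the
factor $r$.

We use the standard expansion \cite{Stein} for a Schwartz function $Y$, even
$m$ and $\kappa\ge1$:
\begin{equation}
\int Y(\xi)e^{-i\kappa\xi^m}d\xi
=2\,\Gamma(1+\tfrac1m)\,e^{-i\pi/(2m)}\kappa^{-1/m}\,Y(0)+O(\kappa^{-3/m}).
\label{fresnel}
\end{equation}
The remainder is bounded by finitely many seminorms of $Y$. There is no
$\kappa^{-2/m}$ term, because the odd part of $Y$ integrates to zero.
Combining Eq.~(\ref{fresnel}) with the trivial bound for bounded $\kappa$
gives
\[
\int Ye^{-i\gamma\kappa\xi^m}d\xi
=O\big(\lambda^{-1}(1+\kappa)^{-1/m}+r(1+\kappa)^{-3/m}\big)
=O\big(\lambda^{-1/m}(1+\kappa)^{-2/m}\big),
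\]
where we used $r=(24\kappa/\lambda)^{1/m}$ and $1+\kappa=O(\lambda)$.

We can therefore replace $B$ by $Rf(\cdot,0)$ within the error stated in
Eq.~(\ref{general}). That error also dominates $O(\lambda^{-2})$. The point
$k_*+\pi$ gives the same expression with conjugate phases and with $f(x,\pi)$
in place of $f(x,0)$. Since $C$ is real, adding the two contributions and
taking the real part proves Theorems 1 and 2. Equation~(\ref{law}) follows
from Eq.~(\ref{fresnel}) and
$\sqrt{2/(\lambda\kappa)}=\sqrt3/(J\omega t^2)$.\hfill$\square$

\subsection{Thermal initial states and finite ramps}

Let $h$ be given by Eq.~(\ref{h}). A Fermi gas in equilibrium with odd-even
offset $\Delta>0$ has
\[
\rho\propto G(h-\Delta\sigma/2),\qquad
G(E)=\sum_a\big[1+e^{\beta(E+E^\perp_a-\mu_0)}\big]^{-1},
\]
where $E_a^\perp$ are the transverse oscillator levels. We allow a subsequent
bounded ramp $\Delta(t)$ of fixed duration, and count time from its end. All
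parameters other than $\eps$ and $j_0$ are fixed, and $0<\beta<\infty$. We
show that the resulting state is admissible.

For real $x$ and $\varsigma=\pm1$, let $h_x$ have hopping $-J$ and potential
$J(x+\eps l)^2-\varsigma(-1)^l\Delta/2$ on site $l$. Let $U_x$ be the
corresponding ramp propagator, and put
\[
M_l(x,\varsigma)=\bra lU_xG(h_x)U_x^\dagger\ket0 .
\]
Then $\rho_{j+l,j}\propto M_l(x_j,\sigma_j)$. The parts of $M_l$ that are even
and odd in $\varsigma$ define $\nu$ and $f$.

The function $G$ is analytic for $|\mathrm{Im}\,E|<\pi/\beta$ and decays
exponentially as $\mathrm{Re}\,E\to\infty$. Thus $G(h_x)$ is an absolutely
convergent Cauchy integral of resolvents at distance $\pi/(2\beta)$ from
$[-2J-\Delta/2,\infty)$. Conjugation by $e^{\theta|l|}$ changes $h_x$ by an
operator of norm at most $2J(e^\theta-1)$. For small $\theta$, these
resolvents and $U_x^{\pm1}$ are therefore uniformly bounded on the space with
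weight $e^{\theta|l|}$. This is the Combes--Thomas argument \cite{Combes}.
Each $x$ derivative inserts a factor $2J(x+\eps l)$, and powers of $l$ are
absorbed by lowering $\theta$. For some $\theta'>0$ we obtain
\begin{equation}
|\partial_x^qM_l|\le K_q(1+|x|)^qe^{-\theta'|l|}.
\label{CT}
\end{equation}

The vector $\psi=U_x^\dagger\ket0$ is exponentially localized, so
$\|(h_x-Jx^2)^q\psi\|\le K_q'(1+|x|)^q$. For large $|x|$, its component with
energy below $Jx^2/2$ thus has norm $O(|x|^{-q})$ for every $q$. Above that
energy $G$ is exponentially small. Hence $M_l$ decays faster than any power of
$|x|$, uniformly in $l$. Interpolation with Eq.~(\ref{CT}) on unit intervals
gives the same decay for all derivatives, together with exponential decay in
$l$.

The normalization $\Tr G(h-\Delta\sigma/2)$ is of exact order $1/\eps$. The
upper bound follows from the decay just shown. The lower bound holds because,
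for $|x|\le1$, $\|h_x\ket0\|$ is bounded and hence $\bra0G(h_x)\ket0$ is
bounded below. This proves Eq.~(\ref{adm}).

Derivatives with respect to $\eps$ are bounded in the same way. For a sudden
quench, diagonalizing $h_x$ at $\eps=0$ then gives
\[
f(x,k)\propto\frac{\Delta}{E_k}\big[G(Jx^2-E_k)-G(Jx^2+E_k)\big]+O(\eps),
\qquad E_k=\sqrt{\Delta^2/4+4J^2\cos^2k}.
\]
Since $G$ is strictly decreasing, $f_0(0)$ is bounded away from zero for small
$\eps$.

\subsection{Long-time behaviour}

\noindent\emph{Proof of Proposition 3.}
Let $E_1\le E_2\le\dots$ be the eigenvalues of $h$, with eigenvectors
$\ket a$. The min-max principle gives $E_a\ge J\eps^2(a-1)^2/4-2J$. For
$M=\lceil L/\eps\rceil$ with $L\ge4$, it follows that
$\sum_{a>M}E_a^{-2}=O(J^{-2}\eps^{-1}L^{-3})$. Equation~(\ref{adm}) gives the
Hilbert--Schmidt bound $\|h\rho\|_{\rm HS}^2=O(J^2\eps)$. By the
Cauchy--Schwarz inequality,
\[
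\sum_{a>M}\big\|\rho\ket a\big\|
\le\Big(\sum_{a>M}E_a^{-2}\Big)^{1/2}\|h\rho\|_{\rm HS}=O(L^{-3/2}).
\]
Now write $C(t)=\sum_{a,b}\rho_{ab}\sigma_{ba}e^{-i(E_a-E_b)t}$. Since
$\sigma$ is unitary, the terms with $a>M$ or $b>M$ have total modulus at most
$2\sum_{a>M}\|\rho\ket a\|$. Choose $L$, independently of $\eps$, so that this
is at most $|C(0)|/2$.

There are at most $M^2$ frequencies $E_a-E_b$ with $a,b\le M$. The Fourier
coefficients of $C$ at these frequencies must have total modulus at least
$|C(0)|/2$. By Parseval's identity and the Cauchy--Schwarz inequality, the
mean of $C^2$ is at least $C(0)^2/(4M^2)$.\hfill$\square$
\medskip

\noindent\emph{Proof of Proposition 4.}
Let $\Phi_s$ be the Hamiltonian flow of $E=x^2/2-\cos k$. At fixed $s$,
Egorov's theorem \cite{Zworski} states that $e^{iht}\hat ae^{-iht}$ equals the
quantization of $a\circ\Phi_s$ up to $O(\eps)$ in operator norm. As $\rho$ is
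diagonal and has unit trace,
\[
\Tr[\rho(t)\hat a]=\eps\sum_j[\nu(x_j)+\sigma_jf(x_j)]
\int\frac{dk}{2\pi}(a\circ\Phi_s)(x_j,k)+O(\eps).
\]
The alternating part is $O(\eps)$. The remaining Riemann sum tends to
$\int\nu\,(a\circ\Phi_s)\,dx\,dk/2\pi$.

Use action-angle variables on the oscillating region and on the two rotating
regions. On each, the frequency is a nonconstant analytic function of $E$. By
the Riemann--Lebesgue lemma, every nonzero angular harmonic drops out as
$s\to\infty$. Square integrability of $\nu$ and $a$ justifies summing over the
harmonics. What remains is the time average of $\nu$ over each orbit, whose
time element is $|dk|/|x|$. The two rotating orbits of equal energy have the
same average, because $\nu$ is even. This gives Eq.~(\ref{gge}).

As $E\to-1$, the orbit shrinks to $(x,k)=(0,0)$. As $E\to1$, the period
diverges, while the time per period spent outside any fixed neighbourhood of
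the saddle $(0,\pi)$ stays bounded. In both limits $g\to\nu(0)$. On any orbit
with $E\ne\pm1$ we have $x\ne0$ at almost all times, so $g<\nu(0)$.
\hfill$\square$

\end{document}
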